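# Minimal obstructions: a short proof of the Forster–Swan, Serre and Bass theorems for Heitmann dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquand, Lombardi and Quitté proved the Forster–Swan theorem, Serre's splitting theorem and Bass's cancellation theorem for arbitrary commutative rings, in terms of Heitmann dimension. We derive all three from one statement. Given a coset of vectors, take a minimal closed set on which every vector of the coset has a zero. Then the dimension of this set is at least the rank of the coset at each of its points. The proof is a single induction that handles one coordinate at a time.

## 1. Introduction

Rings are commutative with identity, and $J(A)$ is the Jacobson radical of $A$. For $b\in A$ put
$$H_A(b)=bA+\{y\in A: yb\in J(A)\}.$$
The *Heitmann dimension* [5, §4.5] is defined inductively:

- $\operatorname{Hdim}A\le -1$ means $A=0$.
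- For $d\ge0$, $\operatorname{Hdim}A\le d$ means that $\operatorname{Hdim}(A/H_A(b))\le d-1$ for every $b\in A$.

A vector is *unimodular* if its coordinates generate the unit ideal. We write $\Delta_k(F)$ for the ideal generated by the $k\times k$ minors of a matrix $F$, with $\Delta_0(F)=A$. The rows of a matrix, and the coordinates of a vector, may be indexed by any set.

Let $M$ be a module with $q$ given generators, and let $F$ be the matrix whose rows are all the relations among them. The *Fitting ideals* of $M$ are $\mathfrak f_j=\Delta_{q-j}(F)$, with $\mathfrak f_j=A$ for $j\ge q$. They increase with $j$ and, by Fitting's lemma, do not depend on the generators.

We reprove the following results.

**Theorem A** ([5, Theorems 7.6–7.8]).

1. *Let $F$ have columns $C_0,\dots,C_p$. If $\operatorname{Hdim}(A/\Delta_{k+1}(F))<k$ for $0\le k\le p$, then some vector $C_0+t_1C_1+\dots+t_pC_p$ is unimodular.*
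2. *(Forster–Swan.) Let $M$ be finitely generated and $m\ge0$. If $\operatorname{Hdim}(A/\mathfrak f_j)<m-j$ for $0\le j\le m$, then $M$ is generated by $m$ elements. In particular, if $\operatorname{Hdim}A\le d$ and $M$ is locally generated by $r$ elements, then $M$ is generated by $d+r$ elements.*

**Theorem B** ([5, Theorems 7.4, 7.5, 7.10]). *Suppose $\operatorname{Hdim}A<k$.*

1. *If $F$ has columns $C_0,\dots,C_p$ and $\Delta_k(F)=A$, then some vector $C_0+t_1C_1+\dots+t_pC_p$ is unimodular.*
2. *(Serre.) A projective module $P$ of rank everywhere at least $k$ has a direct summand isomorphic to $A$.*
3. *(Bass.) For such a $P$ and a finitely generated projective $Q$, if $P\oplus Q\cong P'\oplus Q$ then $P\cong P'$.*

### Earlier proofs

The Noetherian theorems are due to Serre [12], Bass [1], Forster [9] and Swan [13], and were unified by Eisenbud and Evans [8]. Heitmann [10] removed the Noetherian hypothesis for Krull dimension. The versions for $\operatorname{Hdim}$ come from Coquand, Lombardi and Quitté [4, 5]. Ducos [6, 7] gave an approach through alternating multilinear forms.

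The simplest proof I know of is that of [4] as shortened by Coquand and Ducos [2]. It appears in [5, §7], and it is streamlined in [11, Chapter XIV], to which the authors refer in [3]. In [5] it reaches Theorem A(2) in five stages:

1. An induction on dimension proves a refined stable range lemma, which modifies $k$ scalars and an auxiliary vector simultaneously (Lemma 7.1).
2. Cramer's rule turns this into a statement about one minor (Corollary 7.2).
3. A second induction runs through the minors of a given size (Lemma 7.3).
4. A third induction runs through the sizes (Theorem 7.7).
5. For modules that are not finitely presented, stage 4 is repeated with changing matrices of relations, and Bass's stable range theorem is then applied (Theorem 7.8).

### What is new

The contribution is the proof. We pass to a minimal closed set on which the problem has no solution. The problem is then already solved on every proper closed subset, and this removes stages 3 and 4. We carry out the induction for arbitrary cosets, so it suffices to fix one coordinate. This removes the auxiliary lemma of stage 1 and the use of Cramer's rule in stage 2. The number of coordinates plays no role, and this removes stage 5.

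What remains is the Proposition of §3. It uses only basic facts about the Zariski topology, linear algebra over a field, and Zorn's lemma. Since the results of [5] are constructive, an appendix gives a constructive version of the argument. The main text does not depend on the appendix.

Three ideas are borrowed. The device of solving a problem on the boundary of $b$, then correcting by an element $y$ with $yb\in J(A)$, comes from [10, 4]. The passage from columns to generators is that of [5] for finitely presented modules. The three shears in the proof of cancellation are classical [1, 8].

## 2. The dimension in terms of points

Let $X$ be the maximal spectrum of $A$, a quasi-compact space. For $a\in A$ and $x\in X$, write $a(x)$ for the image of $a$ in the field $A/x$, and likewise for vectors and matrices. The usual closed sets $V(\cdot)$ and open sets $D(\cdot)$ are taken in $X$.

For a closed set $Y$ and $b\in A$, let
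$$\partial_Yb=\overline{Y\cap D(b)}\cap V(b).$$
Say that $\dim Y\le-1$ if $Y$ is empty. For $d\ge0$, say that $\dim Y\le d$ if $\dim\partial_Yb\le d-1$ for all $b$. Then
$$\operatorname{Hdim}(A/I)=\dim V(I),\qquad\text{and}\qquad Y'\subseteq Y\ \Rightarrow\ \dim Y'\le\dim Y .$$

Both facts follow from the inductive definitions. For the first, put $Y=V(I)$. The class of $yb$ lies in $J(A/I)$ exactly when $y$ vanishes on $Y\cap D(b)$, so $H_{A/I}(b)$ defines the closed set $\partial_Yb$. For the second, note that $\partial_{Y'}b\subseteq\partial_Yb$.

## 3. Minimal obstructions

Let $\Lambda$ be a set, and let $S\subseteq A^\Lambda$ be a coset of a submodule $N$. The *rank* $\operatorname{rk}_S(x)$ is the dimension of the linear span of the vectors $s(x)$, for $s\in S$. The *zero set* $Z(s)=\{x:s(x)=0\}$ is closed, and $s$ is unimodular exactly when $Z(s)$ is empty.

Call a closed set $Y$ an **obstruction** for $S$ if every $s\in S$ has a zero in $Y$. Thus an obstruction is nonempty, and either $S$ contains a unimodular vector or $X$ is an obstruction.

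By quasi-compactness, the intersection of a chain of obstructions still meets each $Z(s)$. Hence, by Zorn's lemma, *every obstruction contains a minimal one.*

**Proposition.** *If $Y$ is a minimal obstruction for $S$ and $\dim Y\le d$, then $\operatorname{rk}_S\le d$ everywhere on $Y$.*

*Proof.* We use induction on $d$. The case $d=-1$ is vacuous. Let $d\ge0$, and suppose that $\operatorname{rk}_S(x_0)>d$ for some $x_0\in Y$.

Choose a $(d+1)\times(d+1)$ minor $\delta$ of vectors of $S$, and a coordinate $u_\lambda$ of some $u\in S$, both nonzero at $x_0$. Put $g=\delta u_\lambda$. The closed set $Y\cap V(g)$ omits $x_0$, so by minimality some $v\in S$ has no zero on it. Put
$$b=v_\lambda,\qquad w=u-v,\qquad S'=v+g\,\{n\in N:n_\lambda=0\}\subseteq S .$$
Every member of the coset $S'$ has $\lambda$-coordinate $b$ and has no zero on $Y\cap V(g)$.

*Step 1: $\partial_Yb$ is an obstruction for $S'$.* Suppose that $s\in S'$ has no zero on $\partial_Yb$. Since $Z(s)\subseteq V(b)$, the closed sets $Z(s)$ and $\overline{Y\cap D(b)}$ are disjoint. Their ideals are therefore comaximal, so some $y\in A$ equals $1$ on $Z(s)$ and $0$ on $Y\cap D(b)$. Evaluate the vector $s+ygw\in S$ at a point $x\in Y$.

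- If $y(x)=0$ or $g(x)=0$, its value is $s(x)$, which is nonzero.
- Otherwise $b(x)=0$, so its $\lambda$-coordinate is $y(x)g(x)u_\lambda(x)$, which is nonzero.

So this vector has no zero on the obstruction $Y$, which is impossible.

*Step 2: comparing ranks.* By Step 1, $\partial_Yb$ contains a minimal obstruction for $S'$. This set has dimension at most $d-1$, and it contains a zero $x$ of $v$, because $v\in S'$. By induction,
$$\operatorname{rk}_{S'}(x)\le d-1 .$$
By the choice of $v$ we have $g(x)\ne0$, so $\delta(x)\neq 0$ and $u_\lambda(x)\ne0$.

For any $t\in S$, put $n=t-v$. Then
$$v+g\,(w_\lambda n-n_\lambda w)\in S'. \tag{$*$}$$
Since $v(x)=0$, this vector has the same value at $x$ as $g\,(u_\lambda t-t_\lambda u)$. Hence $t(x)$ lies in the span of $S'(x)$ and $u(x)$. It follows that $\operatorname{rk}_S(x)\le d$, which contradicts $\delta(x)\ne0$. ∎

## 4. Proof of Theorem A

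**(1)** Let $S=C_0+AC_1+\dots+AC_p$, so that $\operatorname{rk}_S(x)$ is the rank of $F(x)$. Suppose that $S$ contains no unimodular vector. Take a minimal obstruction $Y$, and let $k$ be the largest rank of $F$ on $Y$.

At any zero of a member of $S$, the columns of $F$ are linearly dependent. So $Y\cap V(\Delta_{p+1}(F))$ is also an obstruction, and minimality gives $k\le p$. Since $Y\subseteq V(\Delta_{k+1}(F))$, the hypothesis gives $\dim Y\le k-1$. By the Proposition, $F$ has rank at most $k-1$ on $Y$, a contradiction.

**(2)** Suppose that $e_0,\dots,e_p$ generate $M$, with $p\ge m$. It suffices to show that $p$ elements generate $M$.

Let $F$ be the matrix whose rows are all the relations $\rho=(\rho_0,\dots,\rho_p)$ among the $e_i$. For $0\le k\le p$ we have $\Delta_{k+1}(F)=\mathfrak f_{p-k}$. If $p-k\le m$, then
$$\operatorname{Hdim}(A/\mathfrak f_{p-k})<m-p+k\le k .$$
If $p-k>m$, then $\mathfrak f_{p-k}\supseteq\mathfrak f_m=A$ and the quotient is zero.

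By (1), there are $t_1,\dots,t_p$ such that the elements $\rho_0+\sum_{i\ge1}t_i\rho_i$ generate the unit ideal. As the relations form a module, one relation satisfies $\rho_0+\sum_{i\ge1}t_i\rho_i=1$. For this relation,
$$\sum_{i\ge1}\rho_i\,(e_i-t_ie_0)=-\rho_0e_0-(1-\rho_0)e_0=-e_0 .$$
So the $p$ elements $e_i-t_ie_0$ generate $M$.

For the last assertion take $m=d+r$. We have $\mathfrak f_j=A$ for $j\ge r$, and $\operatorname{Hdim}(A/\mathfrak f_j)\le d<m-j$ for $j<r$. ∎

## 5. Proof of Theorem B

A minimal obstruction for a coset $S$ has dimension less than $k$, and it contains a zero of each member of $S$. The Proposition therefore gives:

> (†) If $v\in S$ and $\operatorname{rk}_S\ge k$ at every zero of $v$, then $S$ contains a unimodular vector.

**(1)** Apply (†) to $S=C_0+AC_1+\dots+AC_p$.

**(2)** Write $P$ as a direct summand of a free module $A^{(\Lambda)}\subseteq A^\Lambda$. Then $P/xP$ embeds in $(A/x)^\Lambda$ for every $x$, so $\operatorname{rk}_P\ge k$ everywhere. By (†), $P$ contains a unimodular vector $s$. A linear combination of coordinates gives a linear form $f$ on $P$ with $f(s)=1$. Hence $P\cong\ker f\oplus A$.

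**(3)** By adding a complement to $Q$ and cancelling one copy of $A$ at a time, we may assume $Q=A$. Let $(v,a)$ be the image of $(0,1)$ under an isomorphism $P'\oplus A\to P\oplus A$. Then $v$ and $a$ have no common zero.

The coset $v+aP$ has rank at least $k$ on $D(a)$. By (†) it contains a unimodular vector $s=v+ah$, with $h\in P$. Choose a linear form $f$ on $P$ with $f(s)=1$. The automorphisms
$$(z,c)\mapsto(z+ch,\ c),\qquad (z,c)\mapsto(z,\ c+(1-a)f(z)),\qquad (z,c)\mapsto(z-cs,\ c)$$
of $P\oplus A$ send $(v,a)$ successively to $(s,a)$, $(s,1)$ and $(0,1)$. Hence
$$P'\cong(P\oplus A)/A(v,a)\cong P. \qquad ∎$$

For $P=A^k$, the existence of the unimodular vector $v+ah$ is Bass's stable range theorem [5, Theorem 5.4].

## Appendix. The constructive version

Here we use neither maximal ideals, nor choice, nor excluded middle. Minimality is replaced by finite iterations like stages 3 and 4 of §1. The auxiliary lemma, Cramer's rule and stage 5 are still not needed.

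Take $J(A)=\{a:1+aA\subseteq A^\times\}$. A surjection $A\to B$ maps $J(A)$ into $J(B)$, and hence $H_A(b)$ into $H_B(b)$. By induction, $\operatorname{Hdim}$ does not increase on passing to a quotient.

Let $c(s)$ be the ideal generated by the coordinates of $s$. Let $\Delta_k(S)$ be the ideal generated by the $k\times k$ minors of vectors of $S$. Say that $S$ is *solvable modulo* an ideal $I$ if $c(s)+I=A$ for some $s\in S$.

**Proposition′.** *If $\operatorname{Hdim}A<k$ and the coset $S$ is solvable modulo $\Delta_k(S)$, then $S$ contains a unimodular vector.*

*Proof.* We use induction on $k$. If $k=0$, then $A=0$. Let $k\ge1$.

Since $\Delta_k(S)\subseteq\Delta_1(S)$, the coset is solvable modulo $\Delta_k(S)\Delta_1(S)$. It is therefore solvable modulo an ideal generated by finitely many products $\delta u_\lambda$, where $\delta\in\Delta_k(S)$ and $u\in S$. We remove these products one at a time, working modulo those that remain. So we may assume that $c(v)+gA=A$ for some $v\in S$ and a single product $g=\delta u_\lambda$. Define $b$, $w$ and $S'$ as in §3.

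Modulo $c(v)$, the elements $g$, $\delta$ and $u_\lambda$ are units, and $(*)$ shows that $S$ lies in the span of $S'$ and $u$. By multilinearity and Laplace expansion, $\delta\in\Delta_{k-1}(S')+c(v)$. Thus $S'$ is solvable modulo $\Delta_{k-1}(S')$.

The induction hypothesis over $A/H_A(b)$ gives $s\in S'$ with $c(s)+H_A(b)=A$. Since $b\in c(s)$, there is $y\equiv1 \pmod{c(s)}$ with $yb\in J(A)$. Also $s\equiv v\pmod g$. So $z=yg$ satisfies $c(s)+zA=A$ and $zb\in J(A)$.

Put $s^*=s+zw\in S$, and work modulo $c(s^*)$. There $s=-zw$, so $z$ is a unit, and so is its factor $u_\lambda$. The $\lambda$-coordinate gives $b+z(u_\lambda-b)=0$. Hence the unit
$$z^2u_\lambda=(z-1)\,zb$$
lies in the image of $J(A)$. Thus $c(s^*)+J(A)=A$, and so $c(s^*)=A$. ∎

For Theorem A(1), the coset $S=C_0+AC_1+\dots+AC_p$ has $\Delta_k(S)=\Delta_k(F)$, and it is solvable modulo $\Delta_1(F)=A$. Apply Proposition′ over $A/\Delta_{k+1}(F)$ for $k=1,\dots,p$ in turn. This gives $s\in S$ with $c(s)+\Delta_{p+1}(F)=A$. Replacing $C_0$ by $s$ does not change the minors of size $p+1$. So $\Delta_{p+1}(F)\subseteq c(s)$, and $s$ is unimodular. The deduction of A(2) in §4 is already constructive.

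For Theorem B, the rank hypothesis reads $\Delta_k(P)=A$, as in [5], and Proposition′ replaces (†). In part (3) it applies because $c(v)+aA=A$ and $a^k\in\Delta_k(v+aP)$.
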